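# Spherical two-distance sets need not be modular: a disproof of the Jiang–Tidor–Yao–Zhang–Zhao conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_{\alpha,\beta}(d)$ be the maximum number of unit vectors in $\mathbb R^d$ with pairwise inner products in $\{\alpha,\beta\}$, where $-1\le\beta<0\le\alpha<1$. Jiang, Tidor, Yao, Zhang and Zhao conjectured a formula for $\lim N_{\alpha,\beta}(d)/d$ in terms of signed graphs and the parameters $\lambda=(1-\alpha)/(\alpha-\beta)$ and $p=\lfloor-\alpha/\beta\rfloor+1$. They proved it for $p\le2$.

We show that the conjecture is false for every $p\ge3$. It fails for every large integer $\lambda$ and all $3\le p\le c\lambda^{3/2}$, and it can be wrong by an arbitrarily large factor. This also disproves the modularity conjecture of Lepsveridze, Saatashvili and Zhao. For families of irrational $\lambda$, our constructions asymptotically attain the upper bound given by the algebraic degree of $\lambda$. In the other direction, we prove the conjecture for every integer $\lambda$ and all $p\ge C\lambda^{15}$.

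## 1. Introduction

Fix $-1\le\beta<0\le\alpha<1$. A *code* is a set of unit vectors with pairwise inner products in $\{\alpha,\beta\}$, and $N_{\alpha,\beta}(d)$ is the largest size of a code in $\mathbb R^d$. Throughout,
$$\lambda=\frac{1-\alpha}{\alpha-\beta},\qquad \mu=\frac{\alpha}{\alpha-\beta},\qquad p=\Big\lfloor-\frac\alpha\beta\Big\rfloor+1=\Big\lfloor\frac1{1-\mu}\Big\rfloor .$$
Every pair $(p,\lambda)$ with $p\ge2$ and $\lambda>0$ occurs: take $\beta=-1/(p\lambda+p-1)$ and $\alpha=-(p-1)\beta$.

A **$(p,\lambda)$-matrix** is a symmetric matrix whose index set is partitioned into possibly empty *classes*, $V=V_1\sqcup\dots\sqcup V_p$, such that:

- the diagonal entries equal $\lambda$;
- the off-diagonal entries within a class lie in $\{0,-1\}$;
- the entries between different classes lie in $\{0,1\}$.

These are exactly the matrices $\lambda I-A$, where $A$ is the adjacency matrix of a $p$-colorable signed graph in the sense of [9]. Put
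$$\gamma_p(\lambda)=\sup\Big\{\frac{|V|}{\operatorname{rank}M}: M\text{ is a positive semidefinite }(p,\lambda)\text{-matrix}\Big\}.$$
In the notation of [9], $\gamma_p(\lambda)=k_p(\lambda)/(k_p(\lambda)-1)$, read as $1$ when $k_p(\lambda)=\infty$.

After solving the problem of equiangular lines with a fixed angle [8], Jiang, Tidor, Yao, Zhang and Zhao proposed the following.

**Conjecture A** ([9, Conjecture 1.11])**.** $\displaystyle\lim_{d\to\infty}N_{\alpha,\beta}(d)/d=\gamma_p(\lambda)$.

### Previous results

Bukh [3] proved that $N_{\alpha,\beta}(d)=O(d)$. Balla, Dräxler, Keevash and Sudakov [1] improved this to $(2p+o(1))d$. For integer $\lambda$ and $p\ge 2$, the bound was lowered in [9] to $\frac p2(1+\frac1\lambda)d+O(1)$. The best known lower bound was the conjectured one [9, Proposition 2.2]:
$$\liminf_{d\to\infty}N_{\alpha,\beta}(d)/d\ge\gamma_p(\lambda).\tag{1}$$

Conjecture A was proved in [9] for $p\le2$, for $\lambda\in\{1,\sqrt2,\sqrt3\}$, and when $\lambda$ is the spectral radius of a graph on $\deg\lambda$ vertices. Jiang and Polyanskii [7] proved it for all $\lambda<\lambda^*\approx2.0198$, using finite forbidden subgraph characterizations. Jiang and Wang [10] showed that no such characterization exists when $p\ge3$ and $\lambda\ge\lambda^*$.

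Lepsveridze, Saatashvili and Zhao [13] extended Conjecture A to a *modularity conjecture* for spherical codes with one acute angle. Schildkraut [16] showed that the error term in the conjectured formula can be $\Omega(\log\log d)$, which does not affect the limit.

### New results

A short argument (Lemma 2.1) gives
$$\gamma_p(\lambda)\le1+\frac{p-1}{\lambda}\qquad(p\ge2).\tag{2}$$
We construct codes that exceed this bound.

**Theorem 1.1.** There are absolute constants $c_1,c_2,\lambda_0>0$ such that, whenever $\lambda\ge\lambda_0$ is an integer,
$$\liminf_{d\to\infty}\frac{N_{\alpha,\beta}(d)}d\ \ge\ \begin{cases}1+\dfrac1{1000\sqrt\lambda}&\text{if }p\ge3,\\[2mm] \dfrac{30}{29}&\text{if }p\ge5,\\[2mm] c_1\dfrac{\min(p,\lambda)}{\sqrt\lambda}&\text{for all }p.\end{cases}$$
Consequently, Conjecture A is false whenever $\lambda\ge\lambda_0$ is an integer and $3\le p\le c_2\lambda^{3/2}$.

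Together with [9], this shows that for a given $p$ the conjecture holds for all $\lambda$ if and only if $p\le2$. When $p=\lambda$, the conjecture predicts fewer than $2d$ vectors, whereas there are $\Omega(\sqrt\lambda\,d)$.

Two explicit counterexamples are
$$N_{\frac1{397},-\frac1{794}}(d)\ge\tfrac{792}{785}d-O(1),\qquad\text{although}\quad\gamma_3(264)\le\tfrac{133}{132}<\tfrac{792}{785},\tag{3}$$
$$N_{\frac1{56},-\frac1{224}}(d)\ge\tfrac{95}{87}d-O(1),\qquad\text{although}\quad\gamma_5(44)\le\tfrac{12}{11}<\tfrac{95}{87}.\tag{4}$$

Theorem 1.1 also refutes the modularity conjecture (see Section 2). It likewise refutes the forbidden-subgraph conjecture [9, Conjecture 5.4], which implies Conjecture A.

Our second theorem identifies the true asymptotic answer in a range where the conjecture fails.

**Theorem 1.2.** Let $T$ be a symmetric integer matrix whose characteristic polynomial is a power of an irreducible polynomial of degree $k$. Let $\theta$ be its largest eigenvalue. There is a constant $C_T$ such that, whenever $\lambda\in\theta+\mathbb Z$ and $\lambda\ge C_T$,
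$$1-\frac1k\ \le\ \liminf_{d\to\infty}\frac d{N_{\alpha,\beta}(d)}\ \le\ \limsup_{d\to\infty}\frac d{N_{\alpha,\beta}(d)}\ \le\ 1-\frac1k+C_T\frac{\sqrt\lambda}{\min(p,\lambda)}.$$

Suppose $k\ge2$, and let $p/\sqrt\lambda\to\infty$ with $p/\lambda\to0$. Then the lower and upper limits of $N_{\alpha,\beta}(d)/d$ both tend to $k/(k-1)$, while the conjectured value tends to $1$.

The theorem applies to $\theta=\sqrt m$ for every positive nonsquare integer $m$. Take $T=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$, where $B$ represents multiplication by an integer quaternion of norm $m$. So Neumaier's bound $N_{\alpha,\beta}(d)\le2d+1$ for $\lambda\notin\mathbb Z$ [14] is asymptotically sharp along $\lambda\in\sqrt m+\mathbb Z$ in this range.

Finally, for integer $\lambda$ the conjecture becomes true again once $p$ is polynomially large.

**Theorem 1.3.** There is an absolute constant $C$ such that, if $\lambda$ is a positive integer and $p\ge C\lambda^{15}$, then $N_{\alpha,\beta}(d)\le\gamma_p(\lambda)d+O_{\alpha,\beta}(1)$. In particular, Conjecture A holds for these parameters.

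### The idea

After boundedly many vectors are deleted, the scaled Gram matrix of a code is a sparse $(p,\lambda)$-matrix $M$ plus a block-constant matrix. Conjecture A asserts that nothing is lost by requiring $M\succeq0$.

That requirement forces the rows of $M$ to have at most $(p-1)\lambda$ nonzero off-diagonal entries on average. However, the test vectors proving this are constant on classes, and on such vectors the block-constant term can repair negativity. We use random lifts to build much denser matrices $M$ with large kernels, whose few negative directions are repaired in this way.

**Notation.** We write $J$ for an all-ones matrix and $\mathbf 1_S$ for the indicator vector of $S$. Graphs are identified with their adjacency matrices. An event holds *whp* if its probability tends to $1$ as $t\to\infty$, with all other parameters fixed.

## 2. The conjectured value

**Lemma 2.1.** Let $p\ge2$. Then (2) holds. If $\lambda$ is an integer, then also $\gamma_p(\lambda)\ge p/\lambda$.

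*Proof.* Let $M\succeq0$ be a $(p,\lambda)$-matrix of order $n$. Count the unordered pairs of distinct indices with a nonzero entry: say there are $e_i$ inside $V_i$, $e_{ij}$ between $V_i$ and $V_j$, and $e$ in total. Evaluating the quadratic form at $\mathbf 1_{V_i}-\mathbf 1_{V_j}$ gives
$$2e_i+2e_j+2e_{ij}\le\lambda(|V_i|+|V_j|).$$
Summing over $i<j$ gives $2e\le(p-1)\lambda n$. By Cauchy–Schwarz applied to the nonzero eigenvalues,
$$\operatorname{rank}M\ge\frac{(\operatorname{tr}M)^2}{\operatorname{tr}M^2}=\frac{\lambda^2n^2}{\lambda^2n+2e}\ge\frac{\lambda n}{\lambda+p-1}.$$

For the lower bound, partition $\mathbb Z_p^\lambda$ into classes by coordinate sum. Let $B$ be the incidence matrix of the $\lambda p^{\lambda-1}$ axis-parallel lines against the points. Then $B^\top B$ is a positive semidefinite $(p,\lambda)$-matrix of order $p^\lambda$ and rank at most $\lambda p^{\lambda-1}$. ∎

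In the terminology of [13], a code is *modular* if its Gram matrix is a sum of two positive semidefinite matrices, the first of which equals $\alpha$ within the parts of some partition and $\beta$ between them. Semidefiniteness of the first summand allows at most $p$ nonempty parts. The second summand is then $\alpha-\beta$ times a positive semidefinite $(p,\lambda)$-matrix, and its rank is at most that of the Gram matrix. Thus a modular code in $\mathbb R^d$ has at most $\gamma_p(\lambda)d$ vectors.

The modularity conjecture asserts that modular codes are optimal up to $o(d)$. Theorem 1.1 therefore disproves it.

## 3. Codes from random lifts

For a set $V$ with $q$ classes, define
$$Z_V=\sum_{i=1}^q\mathbf 1_{V_i}\mathbf 1_{V_i}^\top-\frac1qJ.$$
This matrix is positive semidefinite by Cauchy–Schwarz.

**Lemma 3.1.** Let $q\le p$, and let $M$ be a $(q,\lambda)$-matrix on $V$ with $M+Z_V\succeq0$. Then there is a code of size $|V|$ in dimension $\operatorname{rank}M+q$.

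*Proof.* Put $G=M+\sum_i\mathbf 1_{V_i}\mathbf 1_{V_i}^\top-(1-\mu)J$. Since $1-\mu\le1/p\le1/q$, we have $G\succeq M+Z_V\succeq0$. Also $\operatorname{rank}G\le\operatorname{rank}M+q$.

The diagonal entries of $G$ are $\lambda+\mu$, and its other entries are $\mu$ or $\mu-1$. Hence $(\alpha-\beta)G$ is the Gram matrix of a code. ∎

A **seed** consists of the following data:

- a finite set $X$ with two partitions, one into $q\le p$ *classes* $X_i$ and one into *cells*;
- a $(q,\lambda)$-matrix $M_0$ on $X$ that is *local*, meaning that it vanishes between different cells;
- finitely many graphs $A_a$ on $X$, each of whose edges joins points lying in different classes and in different cells.

For each cell $F$ and each index $a$, choose independently a uniformly random $t\times t$ permutation matrix $P_{F,a}$. On $\mathbb R^X\otimes\mathbb R^t$, put $U_a=\bigoplus_F I_F\otimes P_{F,a}$. For a matrix $B$ on $X$, put
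$$B^{(a)}=U_a^\top(B\otimes I_t)U_a .$$
If $x\in F$ and $y\in F'$, the $(x,y)$ block of $B^{(a)}$ is $B_{xy}P_{F,a}^\top P_{F',a}$. In particular,
$$B^{(a)}=B\otimes I_t\qquad\text{if $B$ is local.}\tag{5}$$

The **lift** of the seed is
$$M_t=M_0\otimes I_t+\sum_aA_a^{(a)}.$$
Each $B^{(a)}$ preserves $\mathbb R^X\otimes\mathbf 1$, where it acts as $B$. It also preserves the orthogonal complement $\mathcal N=\mathbb R^X\otimes\mathbf 1^\perp$.

**Lemma 3.2.** Suppose a seed satisfies:

(a) $M_0+\sum_aA_a+\xi Z_X\succeq0$ for some constant $\xi$;

(b) whp, $M_t$ is positive semidefinite on $\mathcal N$;

(c) $\dim\ker M_t\ge\kappa|X|t$ for all $t$ and all choices of the permutations.

Then $N_{\alpha,\beta}(d)\ge d/(1-\kappa)-O(1)$, where the implied constant depends on the seed.

*Proof.* Give $V=X\times[t]$ the classes $X_i\times[t]$. Then $Z_V=Z_X\otimes J_t$ acts as $tZ_X$ on $\mathbb R^X\otimes\mathbf 1$ and as zero on $\mathcal N$. By (a) and (b), whp $M_t+Z_V\succeq0$.

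The matrix $M_t$ is a $(q,\lambda)$-matrix, except that some entries between classes may exceed $1$. This happens only when two of the graphs $A_a^{(a)}$ share an edge. A given pair is an edge of $A_a^{(a)}$ with probability at most $1/t$, independently over $a$. There are at most $|X|^2t^2$ pairs, so the expected number of bad entries is $O(1)$.

By Markov's inequality, for every large $t$ there is a lift with $M_t+Z_V\succeq0$ and only $O(1)$ bad entries. Delete the indices involved in them. Passing to a principal submatrix preserves semidefiniteness and does not increase rank. Lemma 3.1 now gives a code of size $|X|t-O(1)$ in dimension at most $(1-\kappa)|X|t+q$. Take the largest $t$ for which this is at most $d$. ∎

To verify (b) we use the theorem of Bordenave and Collins [2]: for a fixed finite connected graph and any $\varepsilon>0$, whp every new eigenvalue of a uniformly random $t$-lift has absolute value at most $\varepsilon$ plus the spectral radius of the universal cover. Here the *new* eigenvalues are those on the functions summing to zero on every fibre.

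For $K_{r,s}$ with $r,s\ge2$, the square of that spectral radius is
$$\rho(r,s)=\big(\sqrt{r-1}+\sqrt{s-1}\big)^2 .$$

**Lemma 3.3.** Let $r,s\ge2$ and $\varepsilon>0$. Let $w_1,\dots,w_r\in\mathbb R^X$ be supported in distinct cells, and put $w=\sum_uw_u$. Let $a$ range over $s$ of the indices. Then whp
$$\sum_a(ww^\top)^{(a)}\preceq(\rho(r,s)+\varepsilon)\sum_{u=1}^r w_uw_u^\top\otimes I_t\qquad\text{on }\mathcal N.$$

*Proof.* Let $w_u$ be supported in the cell $F_u$. For $z\in\mathcal N$, put $z_u=(w_u^\top\otimes I_t)z\in\mathbf 1^\perp$. The inequality evaluated at $z$ reads
$$\sum_a\Big\|\sum_uP_{F_u,a}z_u\Big\|^2\le(\rho(r,s)+\varepsilon)\sum_u\|z_u\|^2.$$
The block matrix $(P_{F_u,a})_{a,u}$ is the biadjacency matrix of a random $t$-lift of $K_{r,s}$. So whp this holds for all $z$ simultaneously, by the theorem just quoted. ∎

## 4. Five classes

The simplest counterexample is the tensor product of $K_5$ with the line graph of a random hypergraph. We add two parameters, $n$ and $j$, in order to reach every large integer $\lambda$.

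Fix $q\le p$. Let $H=(J_q-I_q)\otimes J_n$ be the complete $q$-partite graph with parts of size $n$.

**Proposition 4.1.** Suppose $H$ has a $j$-regular spanning subgraph $Y$, and $r>s\ge2$ are integers with
$$\lambda=(q-1)ns-j\ge j,\qquad\rho(r,s)<qs-2j/n .$$
Then $N_{\alpha,\beta}(d)\ge d/(1-\kappa)-O(1)$, where $\kappa=(r-s)/(qnr)$.

*Proof.* Let $X=V(H)\times[r]$. The classes come from the parts of $H$, and the cells are the sets $V(H)\times\{u\}$. Take
$$M_0=(\lambda I+Y)\otimes I_r,\qquad A_1=\dots=A_s=H\otimes(J_r-I_r).$$

Write $Z_0=Z_{V(H)}$. Then
$$H=\tfrac{q-1}qJ-Z_0,\qquad Z_0\mathbf 1=0,\qquad 0\preceq Z_0\preceq nI,\qquad Z_X=Z_0\otimes J_r.$$
Thus $A_a=\frac{q-1}qJ-Z_X-H\otimes I_r$, and the last term is local. By (5),
$$M_t=\frac{q-1}q\sum_aJ^{(a)}-\sum_aZ_X^{(a)}+D\otimes I_r\otimes I_t,\qquad D=\lambda I+Y-sH.\tag{6}$$
We have $D\mathbf 1=0$. On $\mathbf 1^\perp$ we have $D=\lambda I+Y+sZ_0\succeq(\lambda-j)I+sZ_0$. Therefore
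$$D\succeq\Big(\frac{\lambda-j}n+s\Big)Z_0=(qs-2j/n)Z_0\succeq0.\tag{7}$$
Condition (a) of Lemma 3.2 follows with $\xi=s$.

Write $Z_0=\sum_ly_ly_l^\top$, and apply Lemma 3.3 to each vector $y_l\otimes\mathbf 1_{[r]}$, split over the $r$ cells. Whp,
$$\sum_aZ_X^{(a)}\preceq(\rho(r,s)+\varepsilon)\,Z_0\otimes I_r\otimes I_t\qquad\text{on }\mathcal N.$$
For small $\varepsilon$, this gives (b) by (6) and (7).

The space $\mathbf 1_{V(H)}\otimes\mathbb R^r\otimes\mathbb R^t$ has dimension $rt$ and is preserved by each $U_a$. It is therefore annihilated by the last two terms of (6). The first term has rank at most $st$. So $\dim\ker M_t\ge(r-s)t$, which is (c). ∎

**Proof of (4).** Take $q=5$, $n=1$, $j=0$, $s=11$ and $r=19$. Then $\lambda=44$, $\rho(19,11)=28+\sqrt{720}<55$, and $\kappa=8/95$. ∎

**Proof of the second bound in Theorem 1.1.** Take $q=5$, $n=2$, $s=\lceil\lambda/8\rceil$, $j=8s-\lambda\le7$ and $r=\lceil3s/2\rceil$. The graph $H$ is $K_{10}$ minus a perfect matching, so it decomposes into eight perfect matchings, and $Y$ exists. For large $\lambda$,
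$$\rho(r,s)=(\tfrac52+\sqrt6)s+O(1)<5s-7.$$
Proposition 4.1 applies with $\kappa\ge1/30$. ∎

## 5. Three classes

Here the kernel comes from an exact orthogonality supplied by Hadamard matrices.

An **$(m,\delta)$-cell** is a finite set $F$ equipped with:

- pairwise orthogonal vectors $h_1^F,\dots,h_m^F\in\{\pm1\}^F$, each orthogonal to $\mathbf 1_F$;
- a regular graph $Y_F$ on $F$ with $Y_Fh_a^F=\delta h_a^F$ for every $a$.

**Proposition 5.1.** Let $p\ge3$ and $r,m\ge2$. Suppose we have $r$ $(m,\delta)$-cells of total size $n=\lambda-\delta$. Suppose each has size at most $f$, each $Y_F$ has degree at most $y$, and
$$y+\tfrac12f\rho(r,m)<\lambda.\tag{8}$$
Then $N_{\alpha,\beta}(d)\ge d/(1-\kappa)-O(1)$, where $\kappa=m/(3n)$.

*Proof.* Let each of the classes $X_1,X_2,X_3$ be a disjoint union of copies of the given $r$ cells. Put $Y=\bigoplus_FY_F$ and $M_0=\lambda I-Y$. For $a\in[m]$, let
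$$x_{a,i}=\sum_{F\subseteq X_i}h_a^F,\qquad x_a=x_{a,1}+x_{a,2}+x_{a,3}\in\{\pm1\}^X.$$
Let $A_a$ join two points when they lie in different classes and $x_a$ takes opposite values on them. Then
$$2A_a=\Big(J-\sum_i\mathbf 1_{X_i}\mathbf 1_{X_i}^\top\Big)-\Big(x_ax_a^\top-\sum_ix_{a,i}x_{a,i}^\top\Big).\tag{9}$$

Decompose $\mathbb R^X$ orthogonally as $E_0\oplus E_1\oplus\dots\oplus E_m\oplus E'$. Here $E_0$ is spanned by the vectors $\mathbf 1_F$, and $E_a$ is spanned by the vectors $h_a^F$, as $F$ ranges over the cells.

Each summand $E$ is a direct sum of subspaces supported in single cells, so $E\otimes\mathbb R^t$ is preserved by every $U_a$. Each $E$ is also preserved by $Y$ and by every $A_a$. Hence $M_t$ preserves each $E\otimes\mathbb R^t$, and we can examine these spaces separately.

*The space $E'\otimes\mathbb R^t$.* Every $A_a$ vanishes on $E'$. So $M_t\succeq(\lambda-y)I\succeq0$ here.

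*The space $E_a\otimes\mathbb R^t$, for $a\ge1$.* On $E_a$, the matrix $M_0$ acts as $nI$, and $A_b$ vanishes for $b\ne a$. By (9), $A_a$ has eigenvalue $-n$ on $x_a$. Its other eigenvalues on $E_a$ are $n/2$ and $0$. The restriction of $M_t$ is conjugate by $U_a$ to $(nI+A_a|_{E_a})\otimes I_t$. It is therefore positive semidefinite with nullity $t$. Summing over $a$ gives (c), since $|X|=3n$.

*The space $E_0\otimes\mathbb R^t$.* Only the first bracket of (9) acts on $E_0$. That bracket equals $\frac23J-Z_X$, and the range of $Z_X$ lies in $E_0$. Together with the previous two cases, this gives (a) with $\xi=m/2$.

Now apply Lemma 3.3 to each $\mathbf 1_{X_i}=\sum_{F\subseteq X_i}\mathbf 1_F$, and use $\sum_F\mathbf 1_F\mathbf 1_F^\top\preceq fI$. Whp,
$$M_t\succeq\big(\lambda-y-\tfrac12f(\rho(r,m)+\varepsilon)\big)I\qquad\text{on }E_0\otimes\mathbf 1^\perp.$$
By (8), this proves (b). ∎

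**Proof of (3).** The seven nonconstant rows of a normalized Hadamard matrix of order $8$, with $Y_F=0$, form a $(7,0)$-cell. Take $r=33$ copies, so that $\lambda=264$. Since $\rho(33,7)=38+\sqrt{768}<66$, inequality (8) holds. We obtain $\kappa=7/792$. ∎

**Proof of the first bound in Theorem 1.1.** Choose $\delta\in\{0,2,-1,-3\}$ so that $n=\lambda-\delta$ is divisible by $4$.

Any normalized Hadamard matrix of order greater than $m$ yields $(m,\delta)$-cells as follows. Take $m$ nonconstant rows, and repeat every coordinate $\ell$ times, where $\ell\in\{3,4\}$. Let $\Gamma$ be the disjoint union of $\ell$-cycles on the groups of repeated coordinates. The four regular graphs
$$0,\qquad\Gamma,\qquad J-I,\qquad J-I-\Gamma$$
act on the resulting vectors by the scalars $0,2,-1,-3$, respectively.

Let $f$ be the largest power of $2$ not exceeding $\sqrt n/10$. Let $f'$ be the largest number of the form $6(5^e+1)$, with $e\ge1$, not exceeding $f$. Then $f'>f/5$ and $\gcd(f,f')=4$.

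Hadamard matrices exist of order $f/4$ by Sylvester's construction, and of order $f'/3=2(5^e+1)$ by Paley's [15]. Both orders exceed $m:=f/16$. So there are $(m,\delta)$-cells of sizes $f$ and $f'$.

Choose $0\le r'<f/4$ with $r'f'\equiv n\pmod f$. Since $r'f'<f^2<n$, we can take $r'$ cells of size $f'$ and $(n-r'f')/f$ cells of size $f$. Their total number $r$ satisfies $rf\le n+f^2$. Hence
$$f\rho(r,m)\le\big(\sqrt{rf}+\sqrt{mf}\big)^2\le(\sqrt n+2f)^2\le1.44\,n .$$
So (8) holds with $y=f$ when $\lambda$ is large. Finally, $m>\sqrt n/320$, and therefore $\kappa>1/(960\sqrt n)\ge1/(1000\sqrt\lambda)$. ∎

## 6. Many classes: proof of Theorem 1.2

The first inequality of Theorem 1.2 is the standard conjugacy bound (cf. [9, 14]). For a code of size $N$ in $\mathbb R^d$, the Gram matrix divided by $\alpha-\beta$ is $\lambda I-A+\mu J$ for some graph $A$. So $\lambda$ has multiplicity at least $N-d-1$ as an eigenvalue of $A$, and the same holds for each of its $k$ conjugates. Thus $k(N-d-1)\le N$, that is, $(d+1)/N\ge1-1/k$.

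For the last inequality we construct a seed. We use the following classical fact [4]. If $h\ge2$ is a power of $2$, then $\mathbb R^{h^2}$ has $h^2/2+1$ *mutually unbiased* orthonormal bases $\mathcal B_i$: vectors from different bases have inner product $\pm1/h$.

### Parameters

By adding an integer multiple of $I$ to $T$, we may assume $\theta\ge0$. Let $\tau$ be the largest absolute value of an entry of $T$. Assume $\lambda$ is large in terms of $T$.

Let $h$ be the largest power of $2$ with $5h^2\le\lambda$, and put
$$f=h/8,\qquad g=16h,\qquad q=\min(p,h^2/2).$$
The integer $\lambda-\theta-2\tau f$ lies in $[4h^2,20h^2)$. Divide it with remainder by $h^2/16$, and then divide the remainder by $h$. This gives integers $j,m,\ell$ with
$$\lambda-\theta=\frac{jh^2}{16}+mh+\ell,\qquad64\le j<320,\quad0\le m<\frac f2,\quad2\tau f\le\ell<2\tau f+h.\tag{10}$$

Let $X=[q]\times[g]\times[f]$. The classes are determined by the first coordinate, and the cells by the first two. Each class has $2h^2$ points. For an $f\times f$ matrix $B$, write $\widehat B=I_q\otimes I_g\otimes B$, which is local.

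We take $M_0=\lambda I$ and use graphs of two kinds.

### Graphs of the first kind

Let $\sigma$ be a perfect matching of $[f]$, and let $\epsilon\in\{\pm1\}$. The matching $\widehat\sigma$ splits $X_i$ into $h^2$ pairs. Label these pairs bijectively by the pairs of vectors $(e,\epsilon e)$ with $e\in\mathcal B_i$.

Let $G$ be the Gram matrix of all the labels. Within each class it agrees with $I+\epsilon\widehat\sigma$, and between classes its entries are $\pm1/h$. Join two points in different classes when their labels have positive inner product. The resulting graph is
$$A=\tfrac12(hG+J)-\tfrac12\sum_i\mathbf 1_{X_i}\mathbf 1_{X_i}^\top-\tfrac h2(I+\epsilon\widehat\sigma).\tag{11}$$
The first term is positive semidefinite of rank at most $h^2+1$. The last term is local.

Decompose $K_f$ into $f-1$ perfect matchings, and use each of them $j$ times with $\epsilon=-1$. In addition, use one fixed matching $m$ times with each sign. This gives $s$ graphs $A_1,\dots,A_s$, where
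$$s=j(f-1)+2m<(j+1)f\le40h.$$
On each cell, their local terms add up to
$$-\frac h2\big(j(fI-J_f)+2mI\big)=-\Big(\frac{jh^2}{16}+mh\Big)I+\frac{jh}2J_f.\tag{12}$$
The positive multiple of $J_f$ will absorb the middle terms of (11) in the lift.

### Graphs of the second kind

Let $T'$ be the $f\times f$ block-diagonal matrix consisting of as many copies of $T$ as fit, padded with zeros. Then $\theta I-T'$ is positive semidefinite, and its nullity is at least $f/k-O_T(1)$.

Consider the integer matrix $W=T'+\tau J_f+\ell I$. Its off-diagonal entries lie in $[0,2\tau]$, and its diagonal entries are at least $2\tau f$. Hence
$$W=\sum_{S\in\mathcal S}\mathbf 1_S\mathbf 1_S^\top$$
for a multiset $\mathcal S$ of subsets of $[f]$. Indeed, take each pair $\{x,y\}$ exactly $W_{xy}$ times, and complete the diagonal with singletons. We have $|\mathcal S|\le\operatorname{tr}W=O_T(h^2)$.

For each $S\in\mathcal S$, add to the seed the graph
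$$(J_q-I_q)\otimes I_g\otimes\mathbf 1_S\mathbf 1_S^\top=J_q\otimes I_g\otimes\mathbf 1_S\mathbf 1_S^\top-\widehat{\mathbf 1_S\mathbf 1_S^\top}.\tag{13}$$
The first term on the right is positive semidefinite of rank $g$. The second terms are local and add up to $-\widehat W$.

### The lift

Let $Q$ be the sum of the lifted first terms of (11) and (13). Then $Q\succeq0$ and
$$\operatorname{rank}Q\le t\big(s(h^2+1)+g|\mathcal S|\big)=O_T(th^3).$$
By (5), (10) and (12),
$$M_t=Q-\frac12\sum_{a=1}^s\sum_{i=1}^q(\mathbf 1_{X_i}\mathbf 1_{X_i}^\top)^{(a)}+\widehat D\otimes I_t,\qquad D=(\theta I-T')+\Big(\frac{jh}2-\tau\Big)J_f.\tag{14}$$
We check the three conditions of Lemma 3.2.

(a) We have $D\succeq0$ and $J-\sum_i\mathbf 1_{X_i}\mathbf 1_{X_i}^\top=(1-\frac1q)J-Z_X$. By (11) and (13), condition (a) holds with $\xi=s/2$.

(b) Apply Lemma 3.3 to each $\mathbf 1_{X_i}$, split over its $g$ cells. Whp, the matrix subtracted in (14) is at most $\frac12(\rho(g,s)+\varepsilon)\widehat{J_f}\otimes I_t$ on $\mathcal N$. Since $j\ge64$ and $h$ is large,
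$$\frac12\rho(g,s)<g+s\le16h+\frac{(j+1)h}8\le\frac{jh}2-7h\le\frac{jh}2-\tau .$$
So for small $\varepsilon$ it is dominated by $\widehat D\otimes I_t$, which proves (b).

(c) Both summands of $D$ are positive semidefinite. So $\ker D=\ker(\theta I-T')\cap\mathbf 1^\perp$, which has dimension at least $f/k-O_T(1)$. The space
$$\mathbb R^q\otimes\mathbb R^g\otimes\ker D\otimes\mathbb R^t$$
is preserved by each $U_a$ and is annihilated by the last two terms of (14). Its intersection with $\ker Q$ lies in $\ker M_t$. Since $|X|=qgf=2qh^2$, condition (c) holds with
$$\kappa=\frac1k-O_T\Big(\frac1h+\frac hq\Big)=\frac1k-O_T\Big(\frac{\sqrt\lambda}{\min(p,\lambda)}\Big).$$

Lemma 3.2 gives $\limsup_{d\to\infty} d/N_{\alpha,\beta}(d)\le1-\kappa$. This proves Theorem 1.2. ∎

**Completion of the proof of Theorem 1.1.** The third bound is Theorem 1.2 for $T=(0)$ and $k=1$. It remains to compare the three bounds with (2) for large $\lambda$.

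- For $p\in\{3,4\}$, the first bound exceeds $1+3/\lambda$.
- For $5\le p\le\lambda/30$, the second bound exceeds $1+1/30$.
- For $\lambda/30\le p\le c_2\lambda^{3/2}$, the third bound is at least $c_1\sqrt\lambda/30$. This exceeds $1+c_2\sqrt\lambda$ if we take $c_2=c_1/60$.

In each case the lower bound exceeds $\gamma_p(\lambda)$. ∎

## 7. Very many classes: proof of Theorem 1.3

We use two external results.

**Structure theorem** ([9, Theorem 1.7])**.** There is $\Delta=\Delta(\alpha,\beta)$ with the following property. From any code one can delete at most $\Delta$ vectors so that the graph of pairs with inner product $\beta$ differs from a complete $p$-partite graph, with possibly empty parts, by a graph of maximum degree at most $\Delta$.

**Clique theorem** (Jin, Milojević, Tomon and Zhang [11, Theorem 1.2], with exponent $1/11$)**.** If $\bar d$ is sufficiently large, then every graph with average degree $\bar d$ and least eigenvalue at least $-\bar d^{\,1/11}$ contains a clique of size at least $\bar d^{\,7/11}$.

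For a positive integer $\lambda$, set
$$\eta=\frac1{100\lambda^3},\qquad K=\frac{8\lambda}{\eta^2}=80000\lambda^7,\qquad R=C_1\lambda^{12}(\lambda^2+1),\qquad L=R+(\lambda+2)K,$$
where $C_1$ is a large absolute integer constant.

**Proposition 7.1.** Let $M$ be a $(p,\lambda)$-matrix on $V$ whose principal submatrices of order at most $L$ are all positive semidefinite. Then
$$|V|\le\max\{\gamma_p(\lambda),2R\}\cdot\operatorname{rank}M.$$

The proof subtracts from $M$ the contribution of its large cliques. This follows the philosophy of Hoffman's structure theory for graphs with bounded least eigenvalue [6], developed further in [12, 5].

*Proof.* Write $\langle x,y\rangle=x^\top My$ and $|x|^2=\langle x,x\rangle$, and identify each $v\in V$ with its standard basis vector. Every use of nonnegativity or of Cauchy–Schwarz below involves at most $L$ indices, and is therefore valid.

**Step 1: each row of $M$ has at most $\lambda^2$ negative entries.** Suppose that $M_{vw}=-1$ for all $w$ in a set $W$ of size $\lambda^2+1$. Then $W\cup\{v\}$ lies in one class, so its off-diagonal entries are nonpositive. Hence
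$$\Big|\lambda v+\sum_{w\in W}w\Big|^2\le\lambda^3+\lambda|W|-2\lambda|W|<0,$$
a contradiction.

**Step 2: clique centroids have nearly integral inner products with indices.** Call a set $Q\subseteq V$ of size $K$ a *clique* if $M_{uv}=1$ for all distinct $u,v\in Q$. Put $c_Q=\frac1K\sum_{u\in Q}u$. Then $|c_Q|^2=1+(\lambda-1)/K\le1+\eta$.

For every vector $z$ supported on at most $K$ indices,
$$\sum_{u\in Q}\langle z,u-c_Q\rangle^2\le(\lambda-1)|z|^2.\tag{15}$$
To see this, put $y_u=\langle z,u-c_Q\rangle$ and $y=\sum_{u\in Q}y_uu$. Since $\sum y_u=0$, we have $|y|^2=(\lambda-1)\sum y_u^2$ and $\langle z,y\rangle=\sum y_u^2$. Now apply Cauchy–Schwarz.

We claim that for each $v\in V$ there is $b_Q(v)\in\{0,1\}$ with
$$|\langle v,c_Q\rangle-b_Q(v)|\le\eta/2.\tag{16}$$
For $v\in Q$ this holds with $b_Q(v)=1$.

For $v\notin Q$, the number $\langle v,c_Q\rangle$ is the mean of $K$ entries in $\{0,\pm1\}$, and it exceeds $-1/2$ by Step 1. Let $b_Q(v)\in\{0,1\}$ be a nearest integer to it. An entry different from $b_Q(v)$ is at distance at least $1/2$ from the mean. By (15) there are at most $4\lambda^2$ such entries. So the error in (16) is at most $8\lambda^2/K\le\eta/2$.

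**Step 3: centroids are nearly equal or nearly orthogonal.** For any cliques $Q,Q'$, we claim that
$$\big|\langle c_Q,c_{Q'}\rangle-[\,b_Q=b_{Q'}\,]\big|\le\eta,\tag{17}$$
where the bracket is $1$ if the two functions coincide and $0$ otherwise.

If $b_Q=b_{Q'}$, then $b_Q=1$ on $Q'$. Averaging (16) over $Q'$ proves (17).

Suppose $b_Q\ne b_{Q'}$. Apply (15) to the clique $Q'$ and $z=c_Q$. Some $u\in Q'$ satisfies
$$|\langle c_Q,u-c_{Q'}\rangle|\le\sqrt{2\lambda/K}=\eta/2.$$
So $\langle c_Q,c_{Q'}\rangle$ is within $\eta$ of $b_Q(u)$. If $b_Q(u)=1$, then $|c_Q-c_{Q'}|^2\le4\eta$. It follows that $|b_Q(v)-b_{Q'}(v)|\le\eta+2\sqrt{\lambda\eta}<1$ for every $v$, contrary to $b_Q\ne b_{Q'}$. Hence $b_Q(u)=0$, which proves (17).

**Step 4: subtracting the cliques.** Let $\mathcal C\subseteq\{0,1\}^V$ be the set of distinct functions $b_Q$. For each $b\in\mathcal C$, fix the centroid $c_b$ of a clique that defines it. Consider the integer matrix
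$$S=M-\sum_{b\in\mathcal C}bb^\top.$$

Suppose $b_1,\dots,b_j\in\mathcal C$ are distinct and take the value $1$ at $v$, where $j\le\lambda+1$. By (16) and (17),
$$\Big|\ \Big|v-\sum_{i=1}^jc_{b_i}\Big|^2-(\lambda-j)\ \Big|\le(j+j^2)\eta\le\frac{0.06}{\lambda}.$$
In particular, $j=\lambda+1$ is impossible. So at most $\lambda$ members of $\mathcal C$ take the value $1$ at $v$, and $S_{vv}\ge0$.

Put $v'=v-\sum_{b\in\mathcal C}b(v)c_b$. For every $w\in V$ and every clique $Q$, the preceding estimates give
$$|v'|^2\le S_{vv}+\frac{0.06}\lambda\le2\lambda,\qquad|\langle v',w\rangle-S_{vw}|\le0.01,\qquad|\langle v',c_Q\rangle|\le0.02.\tag{18}$$
For the last inequality, note that $\sum_bb(v)[\,b=b_Q\,]=b_Q(v)$, and that the total error is at most $(\lambda+1)\eta$.

If $S_{vv}=0$, then Cauchy–Schwarz gives $|S_{vw}|\le0.01+\sqrt{0.06}<1$ for all $w$. Thus **a row of $S$ with zero diagonal entry vanishes.**

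**Step 5: each row of $S$ has fewer than $2R$ nonzero entries.** Suppose row $v$ has at least $2R$. By (18), there are a set $W$ of $R$ indices and a choice of $z=\pm v'$ such that $\langle z,w\rangle\ge1/2$ for all $w\in W$.

By Step 1, we can greedily choose $W'\subseteq W$ of size $C_1\lambda^{12}$ such that $M[W']$ has no negative entries. Then $M[W']=\lambda I+A$, where $A$ is a graph with least eigenvalue at least $-\lambda$. If $\bar d$ is its average degree, then
$$\frac{|W'|^2}4\le\langle z,\mathbf 1_{W'}\rangle^2\le2\lambda\,|W'|\,(\lambda+\bar d).$$
Hence $\bar d\ge(C_1/8-1)\lambda^{11}$. If $C_1$ is large enough, the clique theorem gives a clique $Q\subseteq W'$ of size $K$. But then $\langle z,c_Q\rangle\ge1/2$, which contradicts (18).

**Step 6: counting rank.** Let $P=\{v:S_{vv}=0\}$. By Step 4, $M[P]$ is a principal submatrix of $\sum_bbb^\top$, so it is positive semidefinite. Therefore
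$$|P|\le\gamma_p(\lambda)\operatorname{rank}M[P].$$

By Step 5, we can greedily choose $U\subseteq V\setminus P$ with $|U|\ge|V\setminus P|/(2R)$ such that $S[U]$ is diagonal. On $P\cup U$, the matrix $M$ is the sum of the positive semidefinite matrix $\sum_bbb^\top$ and a diagonal matrix that is zero on $P$ and positive on $U$.

Every kernel vector of $M[P\cup U]$ therefore vanishes on $U$ and restricts to a kernel vector of $M[P]$. Hence
$$\operatorname{rank}M\ge\operatorname{rank}M[P]+|U|.$$
Since $|V|\le\gamma_p(\lambda)\operatorname{rank}M[P]+2R|U|$, the proposition follows. ∎

**Proof of Theorem 1.3.** Take $C=4C_1$. By Lemma 2.1, $\gamma_p(\lambda)\ge p/\lambda\ge2R$.

Apply the structure theorem to a code in $\mathbb R^d$. Let $G$ be the Gram matrix of the remaining vectors, and let $V_1,\dots,V_p$ be the parts. Then
$$M=\frac G{\alpha-\beta}-\sum_i\mathbf 1_{V_i}\mathbf 1_{V_i}^\top+(1-\mu)J$$
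is a $(p,\lambda)$-matrix with at most $\Delta$ nonzero off-diagonal entries in each row. It differs from $G/(\alpha-\beta)$ by a matrix of rank at most $p$. So it has rank at most $d+p$ and at most $p$ negative eigenvalues.

Now repeat the following operation while possible. Find a principal submatrix of order at most $L$ that is not positive semidefinite. Delete its indices, together with all indices joined to them by a nonzero entry.

This can be done at most $p$ times. Otherwise we would obtain $p+1$ vectors, pairwise orthogonal with respect to $M$, on each of which the quadratic form is negative.

After at most $pL(\Delta+1)$ deletions, Proposition 7.1 applies. Hence
$$N_{\alpha,\beta}(d)\le\gamma_p(\lambda)(d+p)+\Delta+pL(\Delta+1).$$
Together with (1), this proves the theorem. ∎

**Remark.** The clique theorem is needed only to make the threshold polynomial. The computation in Step 5 shows that independent sets of $A$ have size at most $8\lambda^2$. Ramsey's theorem therefore gives Theorem 1.3 for all $p\ge p_0(\lambda)$ without using [11].

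## 8. What remains open

We do not determine the exact value of $\lim N_{\alpha,\beta}(d)/d$ for any single counterexample, and we do not know whether the limit always exists. For integer $\lambda$, the status of Conjecture A between $p\asymp\lambda^{3/2}$ and $p\asymp\lambda^{15}$ is open. For $p\in\{3,4\}$, we do not know whether $\liminf_d N_{\alpha,\beta}(d)/d$ stays bounded away from $1$ as $\lambda\to\infty$ through the integers, as it does for $p\ge5$.
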